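\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\RM{\mathbb{R}}
\def\ZM{\mathbb{Z}}
\def\CM{\mathbb{C}}
\def\HM{\mathbb{H}}
\def\QM{\mathbb{Q}}
\def\SM{\mathbb{S}}
\def\CP{\mathbb{C}\mathrm{P}}
\def\HP{\mathbb{H}\mathrm{P}}
\def\SU{\mathrm{SU}}
\def\U{\mathrm{U}}
\def\SO{\mathrm{SO}}
\def\Sp{\mathrm{Sp}}
\def\Spin{\mathrm{Spin}}
\def\A{\mathrm{A}}
\def\B{\mathrm{B}}
\def\D{\mathrm{D}}
\def\E{\mathrm{E}}
\def\F{\mathrm{F}}
\def\G{\mathrm{G}}
\def\T{\mathrm{T}}
\def\Gr{\mathrm{Gr}}
\def\oGr{\widetilde{\mathrm{Gr}}}
\def\End{\mathrm{End}}
\def\Sym{\mathrm{Sym}}
\def\Sq{\mathrm{Sq}}
\def\ch{\mathrm{ch}}
\def\rk{\mathrm{rk}}
\def\KO{\widetilde{KO}}
\def\mm{\mathfrak{m}}
\def\so{\mathfrak{so}}
\def\su{\mathfrak{su}}

\newtheorem{epr}{Proposition}[section]
\newtheorem{ath}[epr]{Theorem}
\newtheorem{elem}[epr]{Lemma}
\newtheorem{ecor}[epr]{Corollary}
\theoremstyle{definition}
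\newtheorem{ere}[epr]{Remark}

\title{Almost quaternionic symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the irreducible symmetric spaces of compact type which carry an almost quaternionic structure, invariant or not. They are the Wolf spaces, the compact simple Lie groups of dimension divisible by $4$, and the Grassmannians of oriented or unoriented $2$-planes in $\RM^{2n+2}$. The answer was previously known in rank one, by work of Goertsches, Konstantis, Loiudice and Solomadin \cite{gkls}. We also solve the same problem for the quotients of compact simple Lie groups by maximal connected subgroups of maximal rank, and show that Lie groups are the only almost hypercomplex irreducible symmetric spaces of compact type.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Wolf \cite{wolf} lists the compact symmetric spaces which are quaternion-K\"ahler with positive scalar curvature. These {\em Wolf spaces} are the projective spaces $\HP^n$, the Grassmannians $\Gr_2(\CM^{n+2})$, the oriented Grassmannians $\oGr_4(\RM^{n+4})$, and one quotient of each exceptional group. Each of them has an {\em almost quaternionic structure}, that is, a rank $3$ subbundle $Q\subset\End(\T M)$ spanned locally by endomorphisms $I,J,K$ which satisfy the quaternion relations. Such a structure exists exactly when the structure group of $M^{4n}$ reduces to $\Sp(n)\Sp(1)$, which is a purely topological condition.

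The subject of this paper is the topological counterpart of Wolf's problem: {\em Which irreducible symmetric spaces of compact type admit an almost quaternionic structure?} The structure need not be related in any way to the metric or to the group action.

The invariant version of the question is understood when the Euler characteristic is non-zero. Moroianu, Pilca and Semmelmann \cite{mps} proved that a compact simply connected homogeneous almost quaternion-Hermitian manifold with $\chi\ne0$ is a Wolf space, $\SM^2\times\SM^2$, or the quadric $\SO(7)/\U(3)=\oGr_2(\RM^8)$. Much less is known without invariance. There are restrictions on the Stiefel--Whitney classes, due to Marchiafava and Romani \cite{mr}, and existence criteria in dimension $8$, due to \v Cadek, Crabb and Van\v zura \cite{cv,ccv8}. Recently, answering a question of Moroianu, Goertsches, Konstantis, Loiudice and Solomadin \cite{gkls} showed that $\HP^n$ and $\CP^2$ are the only almost quaternionic compact symmetric spaces of rank one. We give the answer in every rank.

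\begin{ath}\label{main}
An irreducible Riemannian symmetric space of compact type, not necessarily simply connected, admits an almost quaternionic structure if and only if it is one of the following:
\begin{enumerate}
\item a Wolf space;
\item a complex quadric $\oGr_2(\RM^{2n+2})$ or its quotient $\Gr_2(\RM^{2n+2})$, with $n\ge2$;
\item a compact simple Lie group whose dimension is divisible by $4$.
\end{enumerate}
\end{ath}

The family (2) shows that the two sporadic spaces of \cite{mps}, which are the quadrics with $n=1$ and $n=3$, belong to an infinite series. For $n\ge4$ no almost quaternionic structure on these quadrics is preserved by a transitive compact group (Remark \ref{noninv}).

We prove two further statements. In the second one, {\em almost hypercomplex} means that $I,J,K$ are globally defined.

\begin{ath}\label{max}
Let $H$ be a maximal proper connected subgroup of a compact connected simple Lie group $G$, with $\rk(H)=\rk(G)$. Then $G/H$ is almost quaternionic if and only if it is a Wolf space or a quadric $\oGr_2(\RM^{2n+2})$.
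\end{ath}

\begin{ecor}\label{hyper}
An irreducible symmetric space of compact type is almost hypercomplex if and only if it is a Lie group whose dimension is divisible by $4$.
\end{ecor}

Our strategy comes from the work of Moroianu and Semmelmann \cite{ms} on weakly complex structures. They use chains of subgroups to carry the problem to a smaller homogeneous space, on which every representation that extends to the transitive group gives a trivial bundle. There they apply the obstruction of \cite{gms}, which is the parity of the index of a twisted Dirac operator.

The additional difficulty in the quaternionic problem is that the bundle $Q$ is unknown. The most useful small spaces, $\HP^2$ and $\G_2/\SO(4)$, are Wolf spaces, so by themselves they obstruct nothing. We therefore restrict in two steps. The topology of a larger space first constrains $Q$, and an index on the small space then contradicts this constraint. Other families are reduced in the same spirit to $\CP^d$, $\CP^2\times\CP^4$ or $\SU(5)/\Sp(2)$. The remaining spaces are excluded by Stiefel--Whitney classes, apart from two of dimension $20$, for which we use the prime $3$.

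\section{Preliminaries on quaternionic vector bundles}

All base spaces are connected finite complexes. An oriented Euclidean vector bundle $Q$ of rank $3$ defines a bundle of quaternion algebras $\RM\oplus Q$. A {\em $Q$-bundle} is a real vector bundle which is a module over $\RM\oplus Q$. A manifold is almost quaternionic if and only if its tangent bundle is a $Q$-bundle for some $Q$. The notion is preserved by pull-backs, and we keep the same name for a bundle and its pull-backs. A complex bundle with structure group $\Sp(k)$ will be called {\em symplectic}.

The characteristic classes of $Q$-bundles were introduced in \cite{mr}. We use them in the following form.

\begin{epr}[{\cite[Sect.~4]{ccv}}]\label{classes}
A $Q$-bundle $W$ of rank $4n$ over $X$ has classes $d_i\in H^{4i}(X;\ZM)$, $0\le i\le n$, with $d_0=1$ and $d_n=e(W)$. The total class $\sum d_i$ is multiplicative under direct sums of $Q$-bundles, and
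$$w(W)=\sum_{i=0}^n(1+w_2(Q)+w_3(Q))^{n-i}d_i .$$
If the $d_i$ are written as the elementary symmetric functions of formal variables $t_1,\ldots,t_n$, the total rational Pontryagin class of $W$ is $\prod_j((1-t_j)^2+p_1(Q))$.
\end{epr}

\begin{ecor}\label{char}
Let $W$ be a $Q$-bundle of rank $4n$.

a) One has $w_2(W)=n\,w_2(Q)$. If $w_2(Q)=0$, then $w_i(W)=0$ whenever $4\nmid i$.

b) In rational cohomology, $e(W)$ is a polynomial in $p_1(Q),p_1(W),\ldots,p_n(W)$ with coefficients in $\ZM[\frac12]$.
\end{ecor}

\begin{proof}
For a), use $w_3(Q)=\Sq^1w_2(Q)$. For b), note that $p_k(W)-2(-1)^kd_k$ is an integral polynomial in $p_1(Q),d_1,\ldots,d_{k-1}$, and argue by induction on $k$.
\end{proof}

The next lemma is the usual $E$--$H$ formalism; see \cite[Sect.~3]{gkls} for the first part. The second part expresses the lift of the structure group to $\Sp(n)\times\Sp(1)$.

\begin{elem}\label{EF}
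Let $W$ be a $Q$-bundle of rank $4n$. If $w_2(Q)$ is the reduction of an integral class $x$, there are complex bundles $E$ and $F$, of ranks $2n$ and $2$, such that
$$c_1(F)=x,\qquad Q\cong\su(F),\qquad W_\CM\cong E\otimes F.$$
If $x=0$, then $E$ and $F$ are symplectic, $W$ is the resulting real form of $E\otimes F$, and $p_1(Q)=-4c_2(F)$.
\end{elem}

Our constraints on $Q$ come mostly from two instances of the Wu formula. The first, valid modulo $2$ for every complex bundle, is
\begin{equation}\label{wu}
\Sq^2c_2=c_1c_2+c_3 .
\end{equation}
The second gives the following lemma.

\begin{elem}\label{spin}
Assume that $X$ carries an oriented bundle $U$ with $w_5(U)\neq0$ and $H^2(X;\ZM_2)=\{0,w_2(U)\}$. Then $w_2(Q)=0$ for every oriented rank $3$ bundle $Q$ over $X$. This applies to $X=\oGr_k(\RM^{k+l})$ for $k,l\ge5$.
\end{elem}

\begin{proof}
For oriented bundles one has $w_3=\Sq^1w_2$ and $w_5=\Sq^2w_3+w_2w_3$. Hence $w_2(Q)=w_2(U)$ would give $w_5(U)=w_5(Q)=0$. For the Grassmannian let $U$ be the tautological bundle. Its classifying map to $B\SO(k)$ is $l$-connected, so in cohomology it is bijective in degree $2$ and injective in degree $5$.
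\end{proof}

\begin{ere}\label{triv}
As in \cite{ms}, we often use that the bundle over $G/H$ associated to the restriction of a representation of $G$ is trivial. In particular the sum of $\T(G/H)$ and the adjoint bundle $G\times_H\mathfrak h$ is trivial. Recall also that a principal $H$-bundle over $X$ is pulled back from $G\to G/H$ as soon as the induced $G$-bundle is trivial.
\end{ere}

\section{Quaternionic bundles on small homogeneous spaces}

For a closed spin $8$-manifold $N$ and $\xi\in K(N)$ we put
$$I(\xi):=(\ch(\xi)-\rk(\xi))\,\hat A(N)[N].$$
By the index theorem this is an integer. It is even if $\xi$ is a symplectic bundle, because the half-spin bundles are real and the kernel and cokernel of the twisted Dirac operator are then quaternionic. Indices of this kind are used in \cite{ccv8} for bundles of rank $8$. We need a congruence valid in every rank.

\begin{elem}\label{index}
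If $W$ is a $Q$-bundle of rank $4n$ over $N$ with $w_2(Q)=0$, and $E,F$ are the symplectic bundles of Lemma \ref{EF}, then
$$I(W_\CM)\equiv c_2(E)c_2(F)[N]\pmod 4 .$$
\end{elem}

\begin{proof}
In $K(N)$ we have $W_\CM-4n=2(E-2n)+2n(F-2)+(E-2n)(F-2)$. The numbers $I(E)$ and $I(F)$ are even, and the last summand has Chern character $c_2(E)c_2(F)$.
\end{proof}

We apply this to the three Wolf spaces of dimension $8$, which are spin by Corollary \ref{char}. On each of them we fix a class $y\in K(N)$ of rank $0$:
\begin{itemize}
\item on $\HP^2$, let $y=\xi-2$, where $\xi$ is the tautological bundle, of complex rank $2$;
\item on $\G_2/\SO(4)\subset\oGr_3(\RM^7)$, the space of associative $3$-planes, let $y=U_\CM-3$;
\item on $\oGr_2(\RM^6)$, let $y=U_\CM-2$.
\end{itemize}
Here and below, $U$ denotes the tautological bundle of the Grassmannian at hand.

\begin{elem}\label{values}
With suitable orientations, and for all integers $k,l$, the number $I((k+y)(l-y))$ equals $-1$ on $\HP^2$ and on $\G_2/\SO(4)$, and equals $-2$ on $\oGr_2(\RM^6)$.
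\end{elem}

\begin{proof}
In each case $\ch(y)=v+v^2/12$, where $v$ is $-c_2(\xi)$ or $p_1(U)$. We claim that $p_1(N)=2v$ and that $v^2[N]$ is $1$, $1$ and $2$ respectively. This gives $I(y)=0$ and $I(y^2)=v^2[N]$, which proves the lemma.

For the first and third spaces, the value of $v^2$ is standard, and $\T N_\CM=(2+y)(4-y)$ gives $p_1(N)=2v$. For $\G_2/\SO(4)$, let $H_0,H_1$ be the standard representations of the two local factors of $\SO(4)$, with weights $\pm h_0,\pm h_1$, numbered so that
$$U_\CM=\Sym^2H_0,\qquad U^\perp_\CM=H_0\otimes H_1,\qquad \T N_\CM=\Sym^3H_0\otimes H_1 .$$
Then $v=4h_0^2$, and $p_1(U\oplus U^\perp)=0$ gives $h_1^2=-3h_0^2$. Therefore $p_1(N)=20h_0^2+4h_1^2=2v$ and $e(N)=(9h_0^2-h_1^2)(h_0^2-h_1^2)=3v^2$. Since $\chi(N)=3$, we get $v^2[N]=1$.
\end{proof}

\begin{elem}\label{even}
Let $W$ be a $Q$-bundle over $N$ with $w_2(Q)=0$.

a) If $N=\G_2/\SO(4)$, then $I(W_\CM)$ is even.

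b) If $N=\HP^2$ and $c_2(F)$ is divisible by $2$, then $I(W_\CM)$ is divisible by $4$.

c) If $N=\SM^8$, then $I(W_\CM)$ is divisible by $4$.
\end{elem}

\begin{proof}
We use Lemma \ref{index}, from which c) is immediate.

a) By \cite[Sect.~17]{bh}, $H^*(N;\ZM_2)=\ZM_2[w_2,w_3]/(w_2^3+w_3^2,\,w_2^2w_3)$, where $w_i=w_i(U)$. The only non-zero class of degree $4$ is $w_2^2$, and $\Sq^2(w_2^2)=w_3^2\ne0$. Since $\Sq^2c_2(F)=0$ by \eqref{wu}, the class $c_2(F)$ vanishes modulo $2$.

b) Write $c_2(F)=-\gamma v$. Then $I(F)=\gamma(\gamma-1)/12$ is an integer and $\gamma$ is even, so $4$ divides $\gamma$.
\end{proof}

The idea of the next lemma, namely to evaluate K-theory at $L=-1$ modulo $2^{d+1}$, is due to \cite{gkls}. We give a shorter proof, in the generality needed here.

\begin{elem}\label{cp}
Let $L$ be the Hopf bundle over $\CP^d$ and let $W$ be a $Q$-bundle with $w_2(W)\ne0$. If $W_\CM=P(L+L^{-1})$ in $K(\CP^d)$, with $P\in\ZM[t]$, then $2^{d+1}$ divides $P(-2)$.
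\end{elem}

\begin{proof}
By Corollary \ref{char}, $w_2(Q)\neq0$, so in Lemma \ref{EF} we may take $\det F=L$. We have $K(\CP^d)=\ZM[z]/(z^{d+1})$ with $z=L-1$, and $F=2+zu$, where $u\equiv1$ modulo $z$ is a unit.

Let $R:=K(\CP^d)/(F)$. Multiplication by $F$ is triangular with diagonal entries $2$, so $R$ has order $2^{d+1}$. In $R$ we have $z=-2u^{-1}$, whence $R=\ZM\cdot1+2R$. Iterating this equality shows that $R=\ZM/2^{d+1}$.

Since $\bar F=FL^{-1}$, complex conjugation induces a ring automorphism of $R$, which must be the identity. Thus $L=L^{-1}$ in $R$. It follows that $z(L+1)=0$, hence $2(L+1)=0$ and $L+L^{-1}=-2$. As $W_\CM$ is a multiple of $F$, we obtain $P(-2)=0$ in $R$.
\end{proof}

\section{Almost quaternionic Grassmannians}

We begin with the existence result.

\begin{epr}\label{exist}
For every $n\ge1$, the manifolds $\Gr_2(\RM^{2n+2})$ and $\oGr_2(\RM^{2n+2})$ are almost quaternionic.
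\end{epr}

\begin{proof}
It suffices to treat $M=\Gr_2(\RM^{2n+2})$. This manifold is orientable, of dimension $4n$, with $\chi(M)=n+1$. Let $\mu:=U\otimes\CM$ and
$$Q:=\su(\mu)=\so(U)\oplus i\,\Sym^2_0U .$$
Then $\mu\cong U\oplus U$ is a $Q$-bundle of real rank $4$, and $\RM\oplus Q\cong\End(U)$ as vector bundles. From $\T M=\mathrm{Hom}(U,U^\perp)$ we get
$$\T M\oplus(\RM\oplus Q)\cong\mu^{\oplus(n+1)} .$$
The right hand side is a $Q$-bundle of rank larger than $\dim M$, so it has a nowhere vanishing section. This section generates a submodule isomorphic to $\RM\oplus Q$. Its orthogonal complement $W$ is a $Q$-bundle of rank $4n$ which is stably isomorphic to $\T M$.

Since $d_1(\RM\oplus Q)=e(\RM\oplus Q)=0$, Proposition \ref{classes} gives
$$e(W)=d_n(\mu^{\oplus(n+1)})=(n+1)\,e(\mu)^n=\pm(n+1)\,p_1(U)^n .$$
On the quadric, which covers $M$ twice and has degree $2$, the class $p_1(U)$ is the square of the hyperplane class. Hence $p_1(U)^n[M]=\pm1$, and $W$ can be oriented so that $e(W)=e(\T M)$.

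Now $W$ and $\T M$ define two lifts to $B\SO(4n)$ of the same map $M\to B\SO$. The fiber $\SO/\SO(4n)$ is $(4n-1)$-connected with $\pi_{4n}=\ZM$. The only obstruction to a homotopy between the lifts is therefore a class in $H^{4n}(M;\ZM)=\ZM$, and twice this class is the difference of the Euler classes. So it vanishes, and $\T M\cong W$.
\end{proof}

\begin{ere}\label{noninv}
For $n\ge4$ the quadric $\oGr_2(\RM^{2n+2})$ has $b_2=b_4=1$. The only Wolf space of the same dimension with $b_2\neq0$ is $\Gr_2(\CM^{n+2})$, which has $b_4=2$. By the theorem of \cite{mps} quoted in the introduction, no almost quaternionic structure on this quadric is invariant under a transitive compact group.
\end{ere}

\begin{elem}\label{nonspin}
If $k\ge3$, $l\ge4$ and the tangent bundle of $\oGr_k(\RM^{k+l})$ is a $Q$-bundle, then $w_2(Q)\ne0$.
\end{elem}

\begin{proof}
On $\G_2/\SO(4)\subset\oGr_3(\RM^7)\subset\oGr_k(\RM^{k+l})$, the complexification of the tangent bundle $U\otimes U^\perp$ restricts to $(k+y)(l-y)$. Its index is odd by Lemma \ref{values}, so Lemma \ref{even} a) excludes $w_2(Q)=0$.
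\end{proof}

\begin{ath}\label{grass}
Let $1\le k\le l$.

a) $\oGr_k(\RM^{k+l})$ is almost quaternionic if and only if $4\in\{k,l\}$, or $k=2$ and $l$ is even.

b) $\Gr_k(\CM^{k+l})$ is almost quaternionic if and only if $2\in\{k,l\}$.

c) $\Gr_k(\HM^{k+l})$ is almost quaternionic if and only if $k=1$.
\end{ath}

\begin{proof}
The spaces listed are Wolf spaces or quadrics of even complex dimension, so only necessity has to be proved. Let $M$ be a Grassmannian whose tangent bundle is a $Q$-bundle. The cases with $k=1$ are in \cite{gkls}, and we include their short proofs.

a) The dimension $kl$ is divisible by $4$, so there is nothing to prove for $k=2$ and $k=4$. If $k=1$ and $l>4$, then $p_1(Q)$ and all Pontryagin classes of $M=\SM^l$ vanish, and Corollary \ref{char} b) contradicts $\chi(M)=2$. If $k\ge5$, Lemmas \ref{spin} and \ref{nonspin} contradict each other.

Let $k=3$ and $l=4m$. We restrict to a linear subspace $\CP^{2m}$ of the quadric $\oGr_2(\RM^{4m+2})\subset M$. There $U=\RM\oplus L_\RM$, and $\T M=(4m+3)U-U\otimes U$ has $w_2\ne0$. Lemma \ref{cp} applies with $P(t)=(4m+3)(1+t)-(1+t)^2$ and yields
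\begin{equation}\label{div}
2^{2m+1}\ \big|\ 4(m+1).
\end{equation}
This forces $m=1$, that is, $l=4$.

b) Here $kl$ is even. If $M=\CP^{2m}$, Lemma \ref{cp} with $P(t)=(2m+1)t-2$ gives \eqref{div} again, so $m=1$.

Assume that $k\ge3$, so that $l\ge4$. Up to degree $6$, the ring $H^*(M;\ZM)$ is freely generated by the classes $c_i=c_i(U)$, $i\le3$. Lemma \ref{EF} applies, and we write $c_2(F)=\beta c_1^2+\gamma c_2$. Formula \eqref{wu} for $F$, read modulo $2$ and $c_1$, becomes $\gamma c_3=0$. Thus $\gamma$ is even.

Now restrict to $\HP^2\subset\Gr_2(\CM^6)\subset M$. There $c_1(F)=0$ and $c_2(F)$ is divisible by $2$, whereas $\T M_\CM=2(k+y)(l-y)$ has index $-2$. This contradicts Lemma \ref{even} b).

c) Assume that $k\ge2$. Since $M$ is $3$-connected, $F$ is symplectic, and $c_2(F)=\gamma c_2(U)$ with $\gamma\in\ZM$. On $\HP^1\times\HP^1\subset\Gr_2(\HM^4)\subset M$ we have $I(F)=\gamma^2/6$, so $\gamma$ is even. On $\HP^2\subset M$ the class $\T M_\CM=(2k+y)(2l-y)$ has index $-1$, again contradicting Lemma \ref{even} b).
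\end{proof}

\begin{epr}\label{unor}
The unoriented Grassmannian $\Gr_4(\RM^{4+l})$ is not almost quaternionic if $l\ge1$ and $l\ne2$.
\end{epr}

\begin{proof}
For odd $l$ it is not orientable. Let $l\ge4$ and assume that the tangent bundle is a $Q$-bundle. The fourth rational cohomology group is spanned by $p_1(U)$, so rationally $p_1(Q)=\alpha\,p_1(U)$ for some $\alpha\in\QM$. We pull $Q$ back to $\tilde M=\oGr_4(\RM^{4+l})$.

On $\HP^1\subset\oGr_4(\RM^8)\subset\tilde M$, the class $p_1(U)$ is twice a generator, while $p_1(Q)$ is divisible by $4$ by Lemma \ref{EF}. Hence $\alpha$ is an even integer. On a plane $\CP^2\subset\oGr_2(\RM^6)\subset\tilde M$ we then have $w_2(Q)^2\equiv p_1(Q)\equiv0$ modulo $2$. So $w_2(Q)$ vanishes on this plane, whereas $w_2(U)$ does not. Since $H^2(\tilde M;\ZM_2)=\{0,w_2(U)\}$, we get $w_2(Q)=0$ on $\tilde M$, contradicting Lemma \ref{nonspin}.
\end{proof}

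\section{The classification in the remaining classical cases}

Let $M^+_m:=\Sp(m)/\U(m)$ and $M^-_m:=\SO(2m)/\U(m)$, of dimensions $m(m\pm1)$. They parametrize maximal isotropic subspaces of $\CM^{2m}$. The tautological bundle $U$ has complex rank $m$, and $U\oplus\bar U$ is trivial. By Remark \ref{triv}, $(\T M^\pm_m)_\CM+U\bar U$ is trivial, so in K-theory
\begin{equation}\label{tangent}
(\T M^\pm_m)_\CM=\dim M^\pm_m+(U-m)^2 .
\end{equation}
We write $c_i=c_i(U)$, and $s_j$ for the $j$-th power sum of the Chern roots of $U$. The integral cohomology is torsion-free and concentrated in even degrees, so $s_{2j}=0$ for $j>0$. Moreover
$$H^*(M_m^+;\ZM)=\ZM[c_1,\ldots,c_m]/(c(U)c(\bar U)=1),$$
with the square-free monomials as a basis. For $m\ge3$ the group $H^4(M_m^\pm;\ZM)$ is infinite cyclic, generated by $c_1^2/2$ for $M_m^+$ and by $c_1^2/4$ for $M_m^-$. See \cite[Ch.~III]{mt} for these facts.

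\begin{epr}\label{large}
The spaces $M^\pm_m$ with $m\ge7$, and the space $M_3^+$, are not almost quaternionic.
\end{epr}

\begin{proof}
The space $M_3^+$ has dimension $12$ and tangent bundle $\Sym^2\bar U$. Hence $w_2=0$, and $w_6$ is the reduction of $c_1c_2-c_3$, which is non-zero. This is incompatible with Corollary \ref{char} a) for $n=3$.

Let $m\ge7$. On $X=\CP^2\times\CP^4$ consider the two Hopf bundles $L_1,L_2$, with Chern classes $x_1,x_2$, and put $A:=L_1\oplus L_2\oplus(L_1L_2)^{-1}$. Embed $A$ in a trivial bundle $\CM^r$ with $r\ge m$. The sum of $A$ and its annihilator is a maximal isotropic subbundle of $\CM^r\oplus(\CM^r)^*$, both for the symmetric and for the skew-symmetric pairing. It defines a map $X\to M_r^\pm$. The Schubert variety $M_m^\pm\subset M_r^\pm$ contains all Schubert cells of complex dimension at most $m-1$. As $m-1\ge6$, cellular approximation provides $f:X\to M^\pm_m$ with $f^*(U-m)=A-\bar A$.

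Since $c_1(A)=0$, the map $f^*$ vanishes on $H^2$ and $H^4$, and the leading term of $\ch(A-\bar A)$ is $c_3(A)=-x_1x_2(x_1+x_2)$. If $\T M_m^\pm$ were a $Q$-bundle of rank $4n$, we would have $\ch(f^*F)=2$, and \eqref{tangent} would give
$$2\,\ch(f^*E)=4n+c_3(A)^2=4n+x_1^2x_2^4 .$$
The integer $\ch(f^*E)\,\mathrm{Td}(X)[X]$ would then be equal to $2n+\frac12$.
\end{proof}

\begin{epr}\label{twenty}
The $20$-dimensional spaces $M_4^+$ and $M_5^-$ are not almost quaternionic.
\end{epr}

\begin{proof}
Let $M$ be either space; both have $\chi(M)=16$. On $M_5^-$ the real bundle underlying $U$ is trivial, so $c_5=0$ in both cases. We compute in rational cohomology, with $a:=s_1^2$ and $b:=s_1s_3$. Newton's formulas give
$$c_1=s_1,\qquad c_2=\tfrac12a,\qquad c_3=\tfrac16s_1^3+\tfrac13s_3,\qquad c_4=\tfrac1{24}a^2+\tfrac13b .$$
The relation $c_3^2=2c_2c_4$ reads $s_3^2=\frac18a^3+2ab$, whence $b^2=\frac18a^4+2a^2b$. Combined with the relation $c_4^2=0$, this yields
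\begin{equation}\label{rel}
b^2=0,\qquad a^2b=-\tfrac1{16}a^4,\qquad\text{and so}\qquad a^5=768\,c_1c_2c_3c_4 .
\end{equation}
For odd $j\ge5$ we have $s_j=-c_2s_{j-2}-c_4s_{j-4}$. Therefore
$$s_5=-\tfrac56as_3-\tfrac1{24}a^2s_1,\qquad s_7=-\tfrac7{24}a^2s_3-\tfrac1{48}a^3s_1,\qquad s_1s_9=0 .$$
By \eqref{tangent}, the $j$-th power sum of the Pontryagin roots of $M$ is $P_j=\frac12\sum_{i\text{ odd}}\binom{2j}{i}s_is_{2j-i}$. Explicitly,
\begin{gather*}
P_1=a,\qquad P_2=4b,\qquad P_3=6s_1s_5+10s_3^2=a^3+15ab,\\
P_4=8s_1s_7+56s_3s_5=\tfrac18a^4,\qquad P_5=120s_3s_7+126s_5^2=-\tfrac{11}{64}a^5 .
\end{gather*}
Using Newton's formulas once more, we find the Pontryagin classes of $M$:
$$p_1=a,\quad p_2=\tfrac12a^2-2b,\quad p_3=\tfrac12a^3+3ab,\quad p_4=\tfrac3{32}a^4,\quad p_5=\tfrac1{64}a^5 .$$
They all belong to the subring $\ZM[\frac12][a,b]$, and so does every integral class of degree $4$. If $\T M$ were a $Q$-bundle, Corollary \ref{char} b) and \eqref{rel} would give $e(M)\in\ZM[\frac12]\cdot a^5$. Since $a^5[M]$ is a multiple of $768=3\cdot2^8$, the Euler characteristic would be divisible by $3$.
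\end{proof}

Two classical families of non-inner symmetric spaces are left.

\begin{epr}\label{AI}
For $m\ge5$, the space $M=\SU(m)/\SO(m)$ is not almost quaternionic.
\end{epr}

\begin{proof}
Let $V$ be the bundle associated to the standard representation of $\SO(m)$. The ring $H^*(M;\ZM_2)$ is the exterior algebra on the classes $w_i=w_i(V)$, $2\le i\le m$ \cite[Ch.~III]{mt}. If $\T M$ is a $Q$-bundle, Lemma \ref{spin} and Corollary \ref{char} show that $w_i(M)=0$ whenever $4\nmid i$.

Since $\T M\oplus\RM\cong\Sym^2V$, we have $w(M)=\prod_{i<j}(1+x_i+x_j)$, where the $x_i$ are the Stiefel--Whitney roots of $V$. In particular $w_2(M)=mw_2$, so $m$ is even. Let $\sigma$ be the second elementary symmetric function of the expressions $(x_i+x_j)^7$, $i<j$. It is a polynomial of degree $14$ in the classes $w_i(M)$, so it has to vanish. We show that it does not.

We first evaluate the integral symmetric polynomial $\sigma$ on the Chern roots of $U$, in the torsion-free ring $H^*(M_m^+;\ZM)$. There the even power sums vanish, so
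\begin{align*}
\textstyle\sum_{i<j}(x_i+x_j)^7&=(m-64)s_7,\\
\textstyle\sum_{i<j}(x_i+x_j)^{14}&=14s_1s_{13}+364s_3s_{11}+2002s_5s_9+1716s_7^2 .
\end{align*}
Now $2\sigma$ is the square of the first sum minus the second sum. As $m$ is even, $\sigma\equiv s_1s_{13}+s_5s_9$ modulo $2$.

Because $w(V)^2=1$, the assignment $c_i\mapsto w_i$ defines a ring morphism $H^*(M_m^+;\ZM)\to H^*(M;\ZM_2)$. By Newton's formulas it sends $s_j$ to $\sum_{i\text{ odd}}w_iw_{j-i}$. Since $w_1=0$, we obtain on $M$
$$\sigma=(w_5+w_2w_3)(w_9+w_2w_7+w_3w_6+w_4w_5).$$
The monomial $w_2w_3w_4w_5$ occurs exactly once in this product, so $\sigma\ne0$.
\end{proof}

In the next proof we use the fibration $\SU(5)/\Sp(2)\to\SM^9$. It was employed by Kassel, Morita and Tholozan \cite{kmt} to study the same tangent bundles for a different purpose.

\begin{epr}\label{AII}
For $m\ge3$, the space $M=\SU(2m)/\Sp(m)$ is not almost quaternionic.
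\end{epr}

\begin{proof}
The space $X=\SU(5)/\Sp(2)$ maps naturally to $M$, and there is a fibration $\pi:X\to\SU(5)/\SU(4)=\SM^9$ with fiber $\SM^5$.

Up to a trivial summand, the isotropy representation of $M$ is the real form of $\Lambda^2\CM^{2m}$. Its restriction to $\Sp(2)$ is the sum of the real form $\RM^6$ of $\Lambda^2\CM^4$, of $m-2$ copies of $\CM^4$, and of a trivial representation. On the other hand, the real spin representation $\Delta_9$ of $\Spin(9)$ restricts to $\SU(4)$ as $\RM^6\oplus\CM^4\oplus\RM^2$. Since $\CM^4\oplus\CM$ extends to $\SU(5)$, Remark \ref{triv} shows that the pull-back of $\T M$ to $X$ is stably isomorphic to $\pi^*\zeta$, where
$$\zeta:=\Spin(10)\times_{\Spin(9)}\Delta_9 .$$
The clutching function of $\zeta$ is Clifford multiplication on an irreducible graded module, so $\zeta$ generates $\KO(\SM^9)=\ZM_2$ \cite{abs}.

Up to homotopy, $X$ has one cell in each of the dimensions $0,5,9,14$. On the skeleton $Y=\SM^5\cup e^9$, the map $\pi$ is homotopic to the collapse of $\SM^5$. Since $\KO(\SM^6)=0$, the map $\pi^*:\KO(\SM^9)\to\KO(Y)$ is injective. Hence $\T M$ is not stably trivial over $Y$.

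It remains to see that every $Q$-bundle $W$ over $Y$ is stably trivial. Let $4n$ be its rank and $E,F$ the symplectic bundles of Lemma \ref{EF}. In $\KO(Y)$ we have
$$W-4n=(E-2n)_\RM+n(F-2)_\RM+(E-2n)\cdot(F-2),$$
where the last term is the product of two reduced symplectic classes. The first two terms vanish because $\widetilde K(Y)=0$. The third is pulled back by the reduced diagonal $Y\to Y\wedge Y$, which is null-homotopic because $Y\wedge Y$ is $9$-connected.
\end{proof}

\section{The classification in the exceptional cases}

In this section connected subgroups are denoted by their Cartan types. We use that $\pi_5(\F_4)=0$ and $\pi_7(\F_4)=\pi_7(\E_6)=\pi_7(\E_8)=0$ \cite{bs,mim}. The first space in the following list is the Cayley plane, which was excluded in \cite{gkls} by another argument.

\begin{epr}\label{sphere}
None of the spaces
$$\F_4/\B_4,\quad \E_6/(\D_5\times\T^1),\quad \E_8/\A_8,\quad \E_8/(\A_4\times\A_4),\quad \F_4/(\A_2\times\A_2)$$
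is almost quaternionic.
\end{epr}

\begin{proof}
Let $G/H$ be one of the first four spaces. Then $H$ has a local factor $\Spin(m)$ with $m\in\{9,10\}$, or $\SU(m)$ with $m\in\{9,5\}$. A generator of $\pi_7$ of this factor defines a principal $H$-bundle over $\SM^8$. By Remark \ref{triv} it is induced by a map $f:\SM^8\to G/H$, and $-I(f^*\T(G/H)_\CM)$ is the index of the complexified adjoint bundle.

Let $V$ be the complex rank $m$ bundle associated to the standard representation of the factor. We are in the stable range, so $I(V)=\pm1$ by Bott periodicity. In the orthogonal case the adjoint bundle has index $I(\Lambda^2V)=(m-8)I(V)$, since $2\Lambda^2V=V^2-\psi^2V$ and $\psi^2=16$ on $\widetilde K(\SM^8)$. In the unitary case it has index $I(V\otimes\bar V)=2mI(V)$. Up to sign, the four values are $1$, $2$, $18$ and $10$. None is divisible by $4$, so Lemma \ref{even} c) excludes these spaces.

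For the last space, let $X=\SM^4\cup e^6$ be the double suspension of $\CP^2$, which is the $6$-skeleton of $B\SU(3)$. A generator $x$ of $H^4(X;\ZM)$ satisfies $\Sq^2x\ne0$. As $X$ is a suspension, there are $\SU(3)$-bundles $V_1,V_2$ with $c_2(V_1)=-2x$ and $c_2(V_2)=x$. The long and short root subgroups of type $\A_2$ in $\F_4$ have Dynkin indices $1$ and $2$. So the $\F_4$-bundle induced by $(V_1,V_2)$ is trivial over $\SM^4$, and hence over $X$. We obtain a map $f:X\to\F_4/(\A_2\times\A_2)$ inducing $V_1$ and $V_2$.

The positive roots of $\SU(3)$ are congruent modulo $2$ to the weights of $\CM^3$. Thus the total Stiefel--Whitney class of the adjoint bundle of $V_i$ is the reduction of $c(V_i)$. By Remark \ref{triv} and \eqref{wu}, the pull-back of the tangent bundle has
$$w_6=c_3(V_1)+c_3(V_2)=\Sq^2x\ne0 .$$
Since $H^2(X;\ZM_2)=0$, Corollary \ref{char} a) shows that it is not a $Q$-bundle.
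\end{proof}

For $\E_8/\D_8$ the index over $\SM^8$ is $\pm8$, which gives nothing. We pass instead through a real Grassmannian, as is done in \cite{ms} for $\E_7/\A_7$.

\begin{epr}\label{e8}
The symmetric space $M=\E_8/\D_8$ is not almost quaternionic.
\end{epr}

\begin{proof}
Under $\Spin(8)\cdot\Spin(8)\subset\Spin(16)$, the decomposition $\mathfrak e_8=\so(16)\oplus\Delta^+_{16}$ refines to
$$\mathfrak e_8=(\so(8)\oplus\so(8))\oplus\mm_0\oplus\mm_+\oplus\mm_-,$$
where $\mm_0=\RM^8\otimes\RM^8$ and $\mm_\pm=\Delta_8^\pm\otimes\Delta^\pm_8$. The volume element of the first factor acts as an involution with fixed algebra $\so(8)\oplus\so(8)\oplus\mm_+$. This algebra has dimension $120$, so it is conjugate to $\so(16)$, and we take it as the isotropy algebra of $M$. We get a $\Spin(16)$-equivariant map
$$\oGr_8(\RM^{16})=\Spin(16)/(\Spin(8)\cdot\Spin(8))\longrightarrow M .$$
It pulls $\T M$ back to $\T\oGr_8(\RM^{16})\oplus W_-$, where $W_\pm$ denotes the bundle associated to $\mm_\pm$. If $\T M$ is a $Q$-bundle, then $w_2(Q)$ vanishes on the Grassmannian by Lemma \ref{spin}.

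We restrict further to $\G_2/\SO(4)\subset\oGr_3(\RM^7)\subset\oGr_8(\RM^{16})$. The two half-spin representations of $\Spin(8)$ become isomorphic on the standard subgroups $\Spin(3)$ and $\Spin(4)$, so $W_+\cong W_-$ over $\oGr_3(\RM^7)$. Moreover $W_+\oplus W_-$ is trivial, since $\mm_+\oplus\mm_-=\Delta_{16}^+$. Hence $I((W_-)_\CM)=0$, and Lemma \ref{values} gives $I(\T M_\CM)=-1$ on $\G_2/\SO(4)$. This contradicts Lemma \ref{even} a).
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
The spaces in the list are almost quaternionic: Wolf spaces are quaternion-K\"ahler, Lie groups are parallelizable, and the family (2) is covered by Proposition \ref{exist}.

Conversely, let $M$ be almost quaternionic and not a Lie group. Its universal cover $\tilde M$ is almost quaternionic too, and is of type I in Cartan's classification \cite[Ch.~X]{hel}. We go through the spaces of this type whose dimension is divisible by $4$.
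\begin{itemize}
\item The real, complex and quaternionic Grassmannians are treated in Theorem \ref{grass}.
\item For $\Sp(m)/\U(m)$ we have $m\in\{3,4\}$ or $m\ge7$. For $\SO(2m)/\U(m)$ we have $m\in\{4,5\}$ or $m\ge8$. Propositions \ref{large} and \ref{twenty} leave only $\SO(8)/\U(4)=\oGr_2(\RM^8)$.
\item For $\SU(m)/\SO(m)$ we have $m\ge6$, and for $\SU(2m)/\Sp(m)$ we have $m\ge5$. These spaces are excluded by Propositions \ref{AI} and \ref{AII}.
\item There are twelve exceptional spaces. Five are Wolf spaces, and four have dimensions $26$, $42$, $54$ and $70$. The other three are excluded by Propositions \ref{sphere} and \ref{e8}.
\end{itemize}
Thus $\tilde M$ is a Wolf space or a quadric $\oGr_2(\RM^{2n+2})$.

The symmetric spaces covered by $\tilde M$ are its quotients by the subgroups of a finite group $Z$, namely the coweight lattice of the restricted root system modulo its coroot lattice (see \cite[Ch.~VII]{hel} or \cite{loos}). If $\tilde M$ is not a real Grassmannian, this root system is of type $\mathrm{BC}_r$, $\G_2$ or $\F_4$, and $Z$ is trivial. For the real Grassmannians in question other than $\oGr_4(\RM^8)$, it is of type $\B_r$, and $Z=\ZM_2$ acts by reversing the orientation of planes. For $\oGr_4(\RM^8)$ it is of type $\D_4$, and triality permutes the three subgroups of order $2$ of $Z=\ZM_2\times\ZM_2$.

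Consequently, if $M\ne\tilde M$, then either $M=\Gr_2(\RM^{2n+2})$, or $M$ is covered by $\Gr_4(\RM^{4+l})$ for some $l\neq2$. The second possibility is ruled out by Proposition \ref{unor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{max}]
By the theorem of Borel and de Siebenthal \cite{bds} (see also \cite[Sect.~2]{ms}), $G/H$ is an irreducible symmetric space or one of
\begin{gather*}
\G_2/\A_2,\quad\F_4/(\A_2\times\A_2),\quad\E_6/(\A_2)^3,\quad\E_7/(\A_5\times\A_2),\\
\E_8/\A_8,\quad\E_8/(\E_6\times\A_2),\quad\E_8/(\A_4\times\A_4).
\end{gather*}
In the symmetric case Theorem \ref{main} applies, and $G/H$ is simply connected with $\chi>0$. The seven other spaces have dimensions $6$, $36$, $54$, $90$, $168$, $162$ and $200$. The three whose dimension is divisible by $4$ are excluded by Proposition \ref{sphere}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hyper}]
Lie groups of dimension $4n$ are almost hypercomplex. By Theorem \ref{main}, and after passing to the universal cover, it remains to exclude the Wolf spaces and the quadrics. The Wolf spaces other than $\Gr_2(\CM^{n+2})$ are not almost complex; this is classical for $\SM^4$ and is \cite[Thm.~1.1]{gms} otherwise.

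Let $M$ be $\oGr_2(\RM^{2n+2})$ with $n\ge2$, or $\Gr_2(\CM^{n+2})$, and assume that $\T M$ is a $Q$-bundle with $Q$ trivial. Then $M$ is spin, so in the second case $n$ is even. In both cases $M$ contains $N=\oGr_2(\RM^6)=\Gr_2(\CM^4)$. As $F$ can be taken trivial, Lemma \ref{index} gives $I(\T M_\CM)\equiv0$ modulo $4$ on $N$.

For the quadric, $\T M_\CM$ restricts to $(2+y)(2n-y)$, whose index is $-2$. For the complex Grassmannian it restricts to $\T N_\CM+(n-2)(U+\bar U)$, whose index is $-2+2(n-2)I(U)\equiv2$ modulo $4$. Both cases are impossible.
\end{proof}

\end{document}
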